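# High-dimensional graph manifold groups are virtually residually $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A high-dimensional graph manifold is assembled from products of cusped hyperbolic manifolds and tori. Frigerio, Lafont and Sisto asked whether the fundamental groups of these manifolds are residually finite, and whether they are Hopfian. We answer both questions by showing that the groups are virtually residually $p$ for all but finitely many primes $p$. The pieces may also be complex, quaternionic or octonionic hyperbolic. We deduce this from a theorem on amalgams and HNN extensions of linear algebraic groups. With quaternionic pieces the groups need not be linear, and with pieces of higher rank they need not be residually finite.

## Introduction

### The main result

Let $p$ be a prime. A group is *residually $p$* if each of its non-trivial elements survives in a finite quotient of $p$-power order. It is *virtually residually $p$* if this holds for a subgroup of finite index. Finitely generated subgroups of $\mathrm{GL}_d(\mathbb C)$ have the latter property for all but finitely many $p$ [We73, Theorem 4.7].

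Hempel [He87] proved that residual finiteness survives the gluing of geometric $3$-manifolds along tori. Aschenbrenner and Friedl [AF13] strengthened this by showing that $3$-manifold groups are virtually residually $p$ for all but finitely many $p$. These groups are now known to be linear [WY26, Wi26]. In this paper we study the same kind of gluing in all dimensions.

By a *piece* we mean a product $\overline N\times F$. Here $\overline N$ is obtained by truncating the cusps of a complete non-compact locally symmetric manifold of negative curvature and finite volume, and $F$ is a closed infranilmanifold, possibly a point. A *rank one graph manifold* is a connected manifold obtained from finitely many pieces by identifying some of their boundary components in pairs, using arbitrary homeomorphisms. The identified components are its *walls*.

If each $\overline N$ is real hyperbolic with toric cusps, each $F$ is a torus and the gluing maps are affine, we obtain the (extended) graph manifolds of Frigerio, Lafont and Sisto [FLS15]. Taking each $F$ to be a point, we obtain the cusp-decomposable manifolds of Nguyễn Phan [NP12].

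Frigerio, Lafont and Sisto asked whether the fundamental groups of their manifolds are Hopfian and residually finite, at least in the irreducible case [FLS15, Section 12.1]. Di Cerbo and Hull [DH21, Section 6] proved residual finiteness for a class of manifolds with pure real hyperbolic pieces, using virtual specialness. They also proved it for certain iterated doubles, including complex hyperbolic ones, and recorded the general question as open. Our main result answers it.

**Theorem.** *Let $M$ be a rank one graph manifold. Then $\pi_1(M)$ is virtually residually $p$ for all but finitely many primes $p$. The fundamental groups of the pieces and of the walls are separable in $\pi_1(M)$.*

No irreducibility, arithmeticity or specialness is assumed. The criterion of [AF13, Section 4.2] does not suffice here. It requires abelian edge groups which lose at most one in rank when mapped to the first homology of the vertex group. In dimension $3$ this follows from Poincaré duality. In higher dimensions duality gives no such bound, and cusp groups need not be abelian.

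### Applications

Finitely generated residually finite groups are Hopfian, and finitely presented ones have solvable word problem. Since rank one graph manifolds are aspherical, we obtain:

**Corollary 1.** *The group $\pi_1(M)$ is residually finite and Hopfian, and has solvable word problem. If $M$ is closed and orientable, then every self-map of $M$ of degree $\pm1$ is a homotopy equivalence.*

In particular, the hypothesis of residual finiteness in the results of [DH21] is automatic for these manifolds. As in [AF13], we may also apply Lubotzky's theorem [Lu80] that the automorphism group of a finitely generated virtually residually $p$ group is virtually residually $p$.

**Corollary 2.** *The group $\operatorname{Aut}(\pi_1(M))$ is virtually residually $p$ for all but finitely many $p$. Hence it is virtually torsion free.*

### A more general theorem

A *graph of linear algebraic groups* $\mathbf G$ over a field $K$ is a finite graph of groups whose vertex and edge groups are linear algebraic groups over $K$, and whose edge morphisms are closed embeddings. Taking $K$-points gives an ordinary graph of groups $\mathbf G(K)$. The main theorem rests on the following statement, which for a graph with no edges is the classical result on linear groups.

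**Proposition 1.** *Let $\Gamma$ be a finitely generated subgroup of $\pi_1(\mathbf G(K))$. If $K$ has characteristic zero, then $\Gamma$ is virtually residually $p$ for all but finitely many $p$. If $K$ has characteristic $p>0$, then $\Gamma$ is virtually residually $p$.*

### Outline of the proof strategy

The guiding idea is due to Aschenbrenner and Friedl. They filter the vertex groups by congruence subgroups which match along the edges, and arrange that the first layer of the filtration controls all the others. The obstruction to being residually $p$ is then a finite monodromy on the first layer, which they remove by "unfolding" the graph. We carry out this idea in four steps.

**Step 1. Making the gluing algebraic.** We enlarge the representation of each vertex group by finitely many rational specializations. The Zariski closure of a cusp group then depends only on the abstract group, so every gluing map becomes algebraic. This replaces the homological hypothesis of [AF13].

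**Step 2. Congruence filtrations.** For a graph of algebraic groups over a local ring $(R,\mathfrak m)$, the congruence filtrations match along the edges. Their $n$th layers embed in $L\otimes\mathfrak m^n/\mathfrak m^{n+1}$, where $L$ is the Lie algebra modulo $\mathfrak m$. This takes the place of the $p$-potency used in [AF13].

**Step 3. Unfolding.** After passing to a subgroup of finite index, all these Lie algebras embed compatibly into one finite vector space. This is the unfolding of [AF13, Sections 3.3 and 3.4], performed on the Bass–Serre tree.

**Step 4. Descending through the layers.** The same vector space serves for every layer. We use it to construct normal subgroups of $p$-power index, one layer at a time. This avoids the embedding theorems for $p$-groups in [AF13]; for a general criterion on graphs of finite $p$-groups, see Wilkes [Wk18]. We finish by passing to graphs of finite groups, as in [He87].

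### Rigid lattices

In contrast to dimension $3$, the main theorem is not a consequence of linearity.

**Proposition 2.** *For each $n\ge2$ there is a closed $4n$-dimensional rank one graph manifold, with two quaternionic hyperbolic pieces, whose fundamental group is not linear over any field.*

Nor does the theorem extend to pieces of higher rank.

**Proposition 3.** *There is a closed aspherical $6$-manifold, obtained by gluing two copies of a compactified arithmetic locally symmetric manifold of $\mathbb Q$-rank one along their boundaries, whose fundamental group is not residually finite.*

We do not decide whether the groups of [FLS15], whose pieces are real hyperbolic, are always linear. We also make no claim about pieces of variable curvature, or about non-trivial bundles in place of products.

### Conventions and notations

Rings are commutative with $1$. Graphs underlying graphs of groups are finite and connected. A subgroup is *separable* if it is an intersection of subgroups of finite index. We write $\operatorname{Fit}(H)$ for the largest nilpotent normal subgroup of a virtually nilpotent group $H$.

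## 1. Preliminaries

### 1.1. Graphs of groups

We follow [Se80]. Each edge $e$ has an origin $o(e)$, a terminus $t(e)$ and an inverse $\bar e$. A graph of groups $\mathcal G$ consists of groups $G_v$ and $G_e=G_{\bar e}$, and embeddings $f_e\colon G_e\to G_{t(e)}$.

A loop $(g_0,e_1,g_1,\dots,e_r,g_r)$ in $\mathcal G$ based at $v$ is *reduced* if $g_i\notin f_{e_i}(G_{e_i})$ whenever $e_{i+1}=\bar e_i$. Every element of $\pi_1(\mathcal G,v)$ is represented by a reduced loop. A reduced loop with $r>0$ represents an element outside $G_v$ [Se80, I.5.2].

By a *morphism* $\mathcal G\to\mathcal G'$ of graphs of groups on the same graph we mean a family of homomorphisms of vertex and edge groups commuting with the edge morphisms.

**Lemma 1.1.** *Let $\mathcal G\to\mathcal G'$ be a morphism which is injective on vertex groups. Suppose that for each $e$, the preimage of $f'_e(G'_e)$ in $G_{t(e)}$ is $f_e(G_e)$. Then $\pi_1(\mathcal G,v)\to\pi_1(\mathcal G',v)$ is injective, and the preimage of $G'_v$ is $G_v$.*

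*Proof.* Reduced loops map to reduced loops of the same length. ∎

We also use three standard facts.

* **(F1)** The fundamental group of a graph of finite groups has a free normal subgroup of finite index, and so is residually finite [Se80, II.2.6].
* **(F2)** A subgroup of $\pi_1(\mathcal G)$ which meets every conjugate of every vertex group trivially is free [Se80, I.5].
* **(F3)** A group with a free normal subgroup of $p$-power index is residually $p$. This holds because free groups are residually $p$, by [Gr57, Lemma 1.5].

### 1.2. Unipotent groups

Let $T$ be a finitely generated torsion free nilpotent group. By Mal'cev's theory [Ra72, Chapter II], there is a unipotent algebraic group $\mathbf U_T$ over $\mathbb Q$ with the following properties.

* The group $T$ is a Zariski dense subgroup of $\mathbf U_T(\mathbb Q)$.
* Every element of $\mathbf U_T(\mathbb Q)$ has a positive power in $T$.
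* For $K=\mathbb Q$ or $\mathbb C$, every representation of $T$ by unipotent matrices over $K$ extends uniquely to a representation of $\mathbf U_T$ defined over $K$.

Over $\mathbb Q$, the extension of a faithful representation is a closed embedding. Indeed, a non-trivial kernel would have a non-trivial rational point, and so would meet $T$ non-trivially. Over $\mathbb C$ this fails, as the lattices in the additive group of $\mathbb C$ show. The next lemma repairs the failure.

**Lemma 1.2.** *Let $\Gamma\le\mathrm{GL}_d(\mathbb C)$ be finitely generated, and let $T_1,\dots,T_r$ be finitely generated unipotent subgroups of $\Gamma$. There is a faithful representation $\rho\colon\Gamma\to\mathrm{GL}_{d'}(\mathbb C)$ such that for each $T=T_i$:*

1. *the restriction of $\rho$ to $T$ extends to a closed embedding $\bar\rho$ of $\mathbf U_T$;*
2. *if $\gamma\in\Gamma$ and $\rho(\gamma)\in\bar\rho(\mathbf U_T(\mathbb C))$, then $\gamma$ is unipotent and has a positive power in $T$.*

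*Proof.* Let $B\subseteq\mathbb C$ be the $\mathbb Q$-algebra generated by the entries of the elements of $\Gamma$. It is finitely generated. By the Nullstellensatz, $B/\mathfrak n$ is a number field for every maximal ideal $\mathfrak n$, and these ideals intersect in zero. Reduction modulo $\mathfrak n$, followed by restriction of scalars, gives a representation $\sigma_{\mathfrak n}$ of $\Gamma$ over $\mathbb Q$. It sends unipotent elements to unipotent elements, and the kernels of the $\sigma_{\mathfrak n}$ intersect trivially.

Choose a finite direct sum $\sigma$ of the $\sigma_{\mathfrak n}$ which maximizes the sum of the Hirsch lengths of the groups $\sigma(T_i)$. We claim that $\sigma$ is faithful on each $T_i$. Suppose $1\ne t\in T_i\cap\ker\sigma$, and take $\mathfrak n$ with $\sigma_{\mathfrak n}(t)\neq1$. The group $(\sigma\oplus\sigma_{\mathfrak n})(T_i)$ is torsion free and maps onto $\sigma(T_i)$ with non-trivial kernel. So its Hirsch length is larger, a contradiction.

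Let $\rho$ be the direct sum of the given representation and $\sigma$. For $T=T_i$, the extension $\bar\sigma$ of $\sigma|_T$ is a closed embedding defined over $\mathbb Q$. This gives (1).

Suppose $\rho(\gamma)=\bar\rho(u)$ with $u\in\mathbf U_T(\mathbb C)$. Then $\gamma$ is unipotent. Moreover $\bar\sigma(u)=\sigma(\gamma)$ is rational, so $u\in\mathbf U_T(\mathbb Q)$. Hence $u^m\in T$ for some $m>0$, and since $\rho$ is faithful, $\gamma^m\in T$. ∎

## 2. Residual properties of graphs of groups

Fix a finite field $k$ of characteristic $p$. In this section vector spaces and tensor products are over $k$.

**Definition.** A *linearized filtration* of a graph of groups $\mathcal G$ consists of finite-dimensional vector spaces $W_1,W_2,\dots$ together with the following data for each vertex or edge $z$, the same for $e$ as for $\bar e$:

1. normal subgroups $G_{z,1}\ge G_{z,2}\ge\cdots$ of $G_z$, with $G_{z,1}$ of finite index;
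2. a finite-dimensional $kG_z$-module $L_z$ on which $G_{z,1}$ acts trivially;
3. for each $n\geq 1$, a homomorphism $\lambda_{z,n}\colon G_{z,n}\to L_z\otimes W_n$ with kernel $G_{z,n+1}$, such that $\lambda_{z,n}(ghg^{-1})=(g\otimes1)\lambda_{z,n}(h)$ for $g\in G_z$.

In addition, for each edge $e$, with $v=t(e)$, we require an injective linear map $df_e\colon L_e\to L_v$, equivariant with respect to $f_e$, such that
$$f_e^{-1}(G_{v,n})=G_{e,n},\qquad \lambda_{v,n}\circ f_e=(df_e\otimes1)\circ\lambda_{e,n}\qquad(n\ge1).$$
The filtration is *separating* if for all vertices $v$ and all edges $e$ with $t(e)=v$,
$$\bigcap_n G_{v,n}=1\qquad\text{and}\qquad\bigcap_n f_e(G_e)\,G_{v,n}=f_e(G_e).$$

Each $G_{z,n}$ has finite index in $G_z$, by (1) and (3). The groups $G_z$ need not be finitely generated. This section is devoted to the following analogue of [AF13, Theorem 3.1].

**Theorem 2.1.** *If $\mathcal G$ admits a separating linearized filtration, then $G=\pi_1(\mathcal G)$ is virtually residually $p$, and its vertex groups are separable.*

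Fix such a filtration. Let $M_n$ be the normal closure in $G$ of the groups $G_{v,n}$. The finite groups $G_z/G_{z,n}$ form a graph of groups $\mathcal G_n$, and comparing presentations gives $\pi_1(\mathcal G_n)=G/M_n$.

### 2.1. Passing to the tree

Choose a maximal subtree and an orientation of the underlying graph. Each positively oriented edge $e$ gives an element $s_e\in G$ with $s_ef_e(h)s_e^{-1}=f_{\bar e}(h)$ for $h\in G_e$. The Bass–Serre tree $\mathcal T$ has the cosets $gG_v$ as vertices, and an edge $gf_{\bar e}(G_e)$ joining $gG_{o(e)}$ to $gs_eG_{t(e)}$. The group $G$ acts on $\mathcal T$ without inversions.

We transport the filtration to $\mathcal T$. For a vertex $x=gG_v$, with stabilizer $G_x$, put $G_{x,n}=gG_{v,n}g^{-1}$. Let $L_x$ be the fiber over $x$ of $G\times_{G_v}L_v\to G/G_v$. Define $\lambda_{x,n}(ghg^{-1})$ to be the image of $\lambda_{v,n}(h)$ under the map induced by $X\mapsto[g,X]$. By (3), this does not depend on the representative $g$.

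Edges are treated in the same way. The space attached to an edge embeds into the spaces attached to its two endpoints by
$$[g,X]\mapsto[g,df_{\bar e}X]\qquad\text{and}\qquad[g,X]\mapsto[gs_e,df_eX].$$
These maps are well defined because $df_e$ and $df_{\bar e}$ are equivariant. We regard them as inclusions. The definition of a linearized filtration now gives the following.

* **(T1)** Each $g\in G$ induces isomorphisms $g\colon L_x\to L_{gx}$, compatible with products in $G$ and with the inclusions above. The group $G_{x,1}$ acts trivially on $L_x$. Moreover $gG_{x,n}g^{-1}=G_{gx,n}$, and $\lambda_{gx,n}(ghg^{-1})=(g\otimes1)\lambda_{x,n}(h)$.
* **(T2)** If $x$ is an endpoint of the edge $\varepsilon$, then $G_\varepsilon\cap G_{x,n}=G_{\varepsilon,n}$, and $\lambda_{x,n}$ restricts to $\lambda_{\varepsilon,n}$ on this group.

The group $M_n$ is generated by the $G_{x,n}$, where $x$ ranges over the vertices of $\mathcal T$.

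### 2.2. Unfolding

**Lemma 2.2.** *There are a normal subgroup $N_1$ of finite index in $G$, a finite-dimensional vector space $\Sigma$, and injective linear maps $\iota_x\colon L_x\to\Sigma$ for the vertices $x$ of $\mathcal T$, such that:*

1. *$N_1\cap G_x=G_{x,1}$ for all $x$;*
2. *$\iota_x=\iota_y$ on $L_\varepsilon$ whenever the edge $\varepsilon$ joins $x$ and $y$;*
3. *$\iota_{gx}\circ g=\iota_x$ for all $x$ and all $g\in N_1$.*

*Proof.* Let $N_0$ be the preimage in $G$ of a free normal subgroup of finite index of $G/M_1$, which exists by (F1). Then $N_0\cap G_x=G_{x,1}$ for all $x$.

Take $\Sigma$ of dimension at least $\max_v\dim L_v$. The stabilizer of $x$ in $N_0$ acts trivially on $L_x$. So, making one choice in each $N_0$-orbit, we find injections $j_x\colon L_x\to\Sigma$ with $j_{gx}\circ g=j_x$ for $g\in N_0$.

Let $\varepsilon$ be an oriented edge from $x$ to $y$. Both $j_x$ and $j_y$ are injective on $L_\varepsilon$, so there is $\sigma_\varepsilon\in\mathrm{GL}(\Sigma)$ with
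$$\sigma_\varepsilon\circ j_y=j_x\quad\text{on }L_\varepsilon.$$
Again making one choice in each orbit, we arrange that $\sigma_{g\varepsilon}=\sigma_\varepsilon$ for $g\in N_0$, and that $\sigma_{\bar\varepsilon}=\sigma_\varepsilon^{-1}$. This is possible because there are no inversions.

Fix a vertex $x_0$. For a path $(\varepsilon_1,\dots,\varepsilon_r)$ from $x_0$ to $x$, put $\tau_x=\sigma_{\varepsilon_1}\cdots\sigma_{\varepsilon_r}$. Since $\mathcal T$ is a tree, this depends only on $x$. Set $\iota_x=\tau_x\circ j_x$. If $\varepsilon$ runs from $x$ to $y$, then $\tau_y=\tau_x\sigma_\varepsilon$, which gives (2).

For $g\in N_0$ put $\psi(g)=\tau_{gx_0}$. Following a path from $x_0$ to $gx_0$ by the $g$-translate of a path from $x_0$ to $x$, we see that
$$\tau_{gx}=\psi(g)\,\tau_x.$$
Hence $\psi\colon N_0\to\mathrm{GL}(\Sigma)$ is a homomorphism to a finite group. It is trivial on every $G_{x,1}$, and $\iota_{gx}\circ g=\psi(g)\circ\iota_x$.

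Let $N_1$ be the normal core of $\ker\psi$ in $G$. Then (3) holds. The family of groups $G_{x,1}$ is invariant under conjugation, so $N_1$ contains all of them, which gives (1). ∎

### 2.3. Descending through the layers

**Lemma 2.3.** *For each $n\ge1$ there is a normal subgroup $N_n$ of $N_1$, of $p$-power index, such that $N_n\cap G_x=G_{x,n}$ for all vertices $x$ of $\mathcal T$.*

*Proof.* The case $n=1$ is Lemma 2.2. Suppose $N_n$ has been constructed. For each vertex $x$ consider
$$\theta_x=(\iota_x\otimes1)\circ\lambda_{x,n}\colon\ G_{x,n}\longrightarrow\Sigma\otimes W_n.$$
This is a homomorphism to a finite elementary abelian $p$-group, with kernel $G_{x,n+1}$. By (T1), (T2) and Lemma 2.2:

* (a) $\theta_x=\theta_y$ on $G_{\varepsilon,n}$ whenever $\varepsilon$ joins $x$ and $y$;
* (b) $\theta_{gx}(ghg^{-1})=\theta_x(h)$ for $g\in N_1$ and $h\in G_{x,n}$.

The group $N_n$ acts on $\mathcal T$ with vertex stabilizers $G_{x,n}$ and edge stabilizers $G_{\varepsilon,n}$. Lift a maximal subtree of $N_n\backslash\mathcal T$ to a subtree $\mathcal T_0$ of $\mathcal T$. By [Se80, I.5.4], $N_n$ is generated by the groups $G_{x,n}$ with $x\in\mathcal T_0$ and by stable letters. The defining relations are of two kinds. The first kind identifies the two copies of $G_{\varepsilon,n}$ for an edge $\varepsilon$ of $\mathcal T_0$. The second kind concerns a stable letter $s$ and an edge $\varepsilon$ joining $x\in\mathcal T_0$ to $sy$, where $y\in\mathcal T_0$. It says that conjugation by $s$ takes the element $s^{-1}hs$ of $G_{y,n}$ to the element $h$ of $G_{x,n}$, for $h\in G_{\varepsilon,n}$.

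Send each $G_{x,n}$ with $x\in\mathcal T_0$ to $\Sigma\otimes W_n$ by $\theta_x$, and send the stable letters to $0$. Relations of the first kind are respected by (a). Those of the second kind are respected because
$$\theta_x(h)=\theta_{sy}(h)=\theta_y(s^{-1}hs),$$
by (a) and (b). We obtain a homomorphism $\theta\colon N_n\to\Sigma\otimes W_n$. Its target is abelian, so by (b) it restricts to $\theta_x$ for every vertex $x$ of $\mathcal T$. Thus $\ker\theta\cap G_x=G_{x,n+1}$ for all $x$.

Let $N_{n+1}$ be the normal core of $\ker\theta$ in $N_1$. It is an intersection of finitely many normal subgroups of $N_n$ of $p$-power index, so it has $p$-power index in $N_1$. The family of groups $G_{x,n+1}$ is invariant under conjugation, so $N_{n+1}\cap G_x=G_{x,n+1}$ for all $x$. ∎

### 2.4. Proof of Theorem 2.1

We have $M_n\le N_n$, since $N_n$ contains every $G_{x,n}$. For each vertex $x$,
$$N_n\cap G_xM_n=(N_n\cap G_x)M_n=M_n.$$
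So $N_n/M_n$ meets the conjugates of the vertex groups of $\pi_1(\mathcal G_n)$ trivially, and it is free by (F2). By (F3), the group $N_1/M_n$ is residually $p$.

Fix a vertex $v$ of the underlying graph. An element $g\in G\setminus G_v$ is represented by a reduced loop of positive length at $v$. Since the filtration is separating, this loop remains reduced in $\mathcal G_n$ for large $n$. Hence
$$g\notin G_vM_n\quad\text{for large }n.\tag{2.1}$$
If instead $1\neq g\in G_v$, then $g\notin G_{v,n}=G_v\cap M_n$ for large $n$. Thus $\bigcap_nM_n=1$, and $N_1$ is residually $p$.

Finally, the image of $G_v$ in the residually finite group $G/M_n$ is finite, and hence separable. By (2.1), $G_v$ is separable in $G$. ∎

## 3. Proof of the main results

We first apply Theorem 2.1 to graphs of algebraic groups. We then show that graphs of linear groups with suitable unipotent edge groups embed into these, and finally we turn to manifolds.

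### 3.1. Graphs of algebraic groups

A graph of linear algebraic groups $\mathbf G$ over a Noetherian ring $R$ consists of closed subgroup schemes $\mathbf G_z$ of general linear groups over $R$, and homomorphisms $f_e\colon\mathbf G_e\to\mathbf G_{t(e)}$ which are closed immersions. For each $R$-algebra $S$ we obtain a graph of groups $\mathbf G(S)$.

A point of $\mathbf G_{t(e)}(S)$ lies in $f_e(\mathbf G_e(S))$ exactly when the ideal defining $f_e(\mathbf G_e)$ vanishes on it. So Lemma 1.1 applies to $\mathbf G(S)\to\mathbf G(S')$ whenever $S\to S'$ is injective.

**Theorem 3.1.** *Let $(R,\mathfrak m)$ be a Noetherian local ring whose residue field $k$ is finite of characteristic $p$. Let $\mathbf G$ be a graph of linear algebraic groups over $R$. Then $\pi_1(\mathbf G(R))$ is virtually residually $p$, and its vertex groups are separable.*

*Proof.* We construct a separating linearized filtration. Put $G_z=\mathbf G_z(R)$ and
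$$G_{z,n}=\ker\big(\mathbf G_z(R)\to\mathbf G_z(R/\mathfrak m^n)\big),\qquad W_n=\mathfrak m^n/\mathfrak m^{n+1}.$$
The subgroup $G_{z,1}$ has finite index because $k$ is finite. Let $L_z$ be the Lie algebra of the special fiber of $\mathbf G_z$, with $G_z$ acting through the adjoint action of $\mathbf G_z(k)$. Then $L_z\otimes W_n$ is the space of $R$-linear maps $D\colon R[\mathbf G_z]\to W_n$ satisfying
$$D(ab)=a(1)D(b)+b(1)D(a).$$

For $g\in G_{z,n}$ define
$$\lambda_{z,n}(g)\colon\ a\longmapsto a(g)-a(1)\bmod\mathfrak m^{n+1}.$$
This is such a derivation, because $\mathfrak m^{2n}\subseteq\mathfrak m^{n+1}$. A derivation is determined by its values on the matrix coordinates, and in these coordinates $\lambda_{z,n}(1+X)=X\bmod\mathfrak m^{n+1}$. It follows that $\lambda_{z,n}$ is a homomorphism with kernel $G_{z,n+1}$, equivariant under conjugation.

Let $df_e$ be the differential of $f_e$ on the special fiber. It is equivariant, and it is injective because $f_e$ is a closed immersion. For the same reason $f_e$ is injective on $R/\mathfrak m^n$-points, so $f_e^{-1}(G_{t(e),n})=G_{e,n}$. The description by derivations shows that $\lambda_{t(e),n}\circ f_e=(df_e\otimes1)\circ\lambda_{e,n}$.

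By Krull's intersection theorem, $\bigcap_n\mathfrak m^n=0$. Hence $\bigcap_nG_{v,n}=1$. If $g\in G_{t(e)}\setminus f_e(G_e)$, then $a(g)\ne0$ for some $a$ in the ideal defining $f_e(\mathbf G_e)$. For large $n$ we have $a(g)\notin\mathfrak m^n$, and then $g\notin f_e(G_e)G_{t(e),n}$. So the filtration is separating, and Theorem 2.1 applies. ∎

We now prove Proposition 1, with an addendum.

**Corollary 3.2.** *Let $\mathbf G$ be a graph of linear algebraic groups over a field $K$, and let $\Gamma\le\pi_1(\mathbf G(K))$ be finitely generated. Then $\Gamma$ is virtually residually $p$ for all but finitely many $p$ if $\operatorname{char}K=0$, and for $p=\operatorname{char}K$ otherwise. Each subgroup $\Gamma\cap\mathbf G_v(K)$ is separable in $\Gamma$.*

*Proof.* Finitely many polynomials define the groups $\mathbf G_z$ and the maps $f_e$. Finitely many polynomial identities express that the former are subgroup schemes, and that the latter are homomorphisms and closed immersions. Write a finite generating set of $\Gamma$ in terms of stable letters and finitely many elements of the vertex groups.

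Let $A\subseteq K$ be the ring generated by all the coefficients involved, and by the entries of these elements and of their inverses. Then $A$ is finitely generated, $\mathbf G$ comes from a graph of linear algebraic groups over $A$, and for every maximal ideal $\mathfrak m$ of $A$ we have
$$\Gamma\le\pi_1(\mathbf G(A_{\mathfrak m}))\le\pi_1(\mathbf G(K)).$$
Here the second inclusion is given by Lemma 1.1, which also shows that $\Gamma\cap\mathbf G_v(K)=\Gamma\cap\mathbf G_v(A_{\mathfrak m})$.

The field $A/\mathfrak m$ is finite. If $\operatorname{char}K=0$, then all but finitely many primes occur as its characteristic; see, e.g., [AF13, Section 4.4]. Now apply Theorem 3.1, whose conclusions pass to subgroups. ∎

### 3.2. Unipotent edge groups

**Theorem 3.3.** *Let $\mathcal G$ be a graph of finitely generated groups, with each vertex group $G_v$ given as a subgroup of some $\mathrm{GL}_d(\mathbb C)$. Suppose that for each edge $e$:*

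1. *the group $G_e$ is virtually nilpotent, and $f_e(\operatorname{Fit}(G_e))$ is unipotent;*
2. *every unipotent element of $G_{t(e)}$ with a positive power in $f_e(G_e)$ lies in $f_e(G_e)$.*

*Then $\pi_1(\mathcal G)$ is virtually residually $p$ for all but finitely many $p$, and its vertex and edge groups are separable.*

*Proof.* Write $T_e=\operatorname{Fit}(G_e)$. This is a finitely generated torsion free nilpotent group of finite index in $G_e$. For each vertex $v$, apply Lemma 1.2 to $G_v$ and the subgroups $f_e(T_e)$ with $t(e)=v$. We obtain a faithful representation $\rho_v\colon G_v\to\mathrm{GL}_{d_v}(\mathbb C)$, and we put $\mathbf G_v=\mathrm{GL}_{d_v}$. In the rest of the proof we identify complex algebraic groups with their complex points.

Let $e$ be an edge, with $v=t(e)$ and $w=o(e)$, and consider
$$j=(\rho_vf_e,\ \rho_wf_{\bar e})\colon\ G_e\longrightarrow\mathbf G_v\times\mathbf G_w.$$
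The restriction of $j$ to $T_e$ extends to $\mathbf U_{T_e}$, and both components of the extension are closed embeddings. Its image $\mathbf U$ is the Zariski closure of $j(T_e)$, so it is normalized by $j(G_e)$. Hence
$$\mathbf G_e:=j(G_e)\,\mathbf U$$
is a closed subgroup, being a finite union of cosets of $\mathbf U$. We use the same group for $\bar e$.

We claim that the projection $\pi\colon\mathbf G_e\to\mathbf G_v$ is injective. The elements $h\in G_e$ with $\rho_vf_e(h)\in\pi(\mathbf U)$ form a nilpotent normal subgroup of $G_e$, so they lie in $T_e$. Thus if $\pi(j(h)u)=1$ with $u\in\mathbf U$, then $h\in T_e$ and $j(h)u\in\mathbf U$. Since $\pi$ is injective on $\mathbf U$, the claim follows.

In characteristic zero an injective homomorphism of algebraic groups is a closed embedding. The projections therefore make the $\mathbf G_v$ and $\mathbf G_e$ into a graph of linear algebraic groups $\mathbf G$. The maps $\rho_v$ and $j$ form a morphism $\mathcal G\to\mathbf G(\mathbb C)$.

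Suppose $\gamma\in G_v$ and $\rho_v(\gamma)\in\pi(\mathbf G_e)$. Then $\rho_v(f_e(h)^{-1}\gamma)\in\pi(\mathbf U)$ for some $h\in G_e$. By Lemma 1.2, the element $f_e(h)^{-1}\gamma$ is unipotent and has a positive power in $f_e(T_e)$. Hypothesis (2) now gives $\gamma\in f_e(G_e)$.

So by Lemma 1.1, the finitely generated group $\pi_1(\mathcal G)$ embeds into $\pi_1(\mathbf G(\mathbb C))$, and it meets $\mathbf G_v(\mathbb C)$ in $G_v$. Corollary 3.2 yields all the assertions except the one on edge groups. That one follows because an edge group is the intersection of two conjugates of vertex groups. ∎

*Remark.* Theorem 3.3 contains the criterion of [AF13, Section 4.2]. Indeed, a unipotent root of an element of a unipotent group $T$ lies in the Zariski closure of $T$. So (2) holds whenever $f_e(G_e)$ is unipotent and is maximal abelian or maximal unipotent. Hypothesis (2) cannot be dropped, by Higman's amalgam of two Baumslag–Solitar groups discussed there.

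### 3.3. Proof of the main theorem

The boundary components of the pieces are $\pi_1$-injective. Hence $\pi_1(M)$ is the fundamental group of a graph of groups, with one vertex for each piece and one pair of edges for each wall. We check the hypotheses of Theorem 3.3.

Consider a piece $\overline N\times F$, with fundamental group $\Gamma\times\Delta$. Here $\Gamma$ is a torsion free lattice in the isometry group of a negatively curved symmetric space $X$. We realize $\Gamma$ as a linear group by the adjoint representation of $\operatorname{Isom}(X)$, which is faithful.

The subgroup $\operatorname{Fit}(\Delta)$ is torsion free and has finite index in $\Delta$. It has a faithful unipotent representation, and we induce this up to $\Delta$. The result is faithful, and it is unipotent on the normal subgroup $\operatorname{Fit}(\Delta)$. We use the direct sum of these representations of $\Gamma$ and $\Delta$.

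A boundary component has fundamental group $H\times\Delta$, where $H$ is the stabilizer in $\Gamma$ of a parabolic point $\xi\in\partial X$. The isometries preserving the horospheres at $\xi$ form a group $U\rtimes C$. Here $U$ is unipotent, and $C$ is compact and acts faithfully on $U$. The group $H$ is a uniform lattice in $U\rtimes C$. By Auslander's generalization of Bieberbach's theorem [De96, Chapter 2], $H\cap U$ has finite index in $H$ and equals $\operatorname{Fit}(H)$. Therefore
$$\operatorname{Fit}(H\times\Delta)=(H\cap U)\times\operatorname{Fit}(\Delta)$$
is unipotent and of finite index. This is (1).

For (2), suppose $\gamma\in\Gamma\setminus\{1\}$ and $\gamma^m\in H$ with $m>0$. Then $\gamma^m$ is a non-trivial parabolic isometry, so $\xi$ is its only fixed point in $\partial X$. Since $\gamma$ commutes with $\gamma^m$, it fixes $\xi$, and so $\gamma\in H$. Thus $H\times\Delta$ contains all roots of its elements in $\Gamma\times\Delta$. ∎

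## 4. The case of rigid lattices

In this section we prove Propositions 2 and 3. Both examples are twisted doubles. We take two copies of a compact aspherical manifold with fundamental group $\Gamma$ and with aspherical, $\pi_1$-injective boundary components. We glue one boundary component, with group $H$, to its twin by a diffeomorphism inducing an automorphism $\alpha$ of $H$, and we glue the others by the identity. The resulting closed manifold is aspherical, and its fundamental group contains
$$\Gamma*_\alpha\Gamma=\big\langle\,\Gamma,\ \Gamma'\ :\ h=\alpha(h)'\ \ (h\in H)\,\big\rangle,$$
where primes refer to the second copy. A homomorphism defined on this amalgam is a pair $(\rho_1,\rho_2)$ of homomorphisms defined on $\Gamma$ with $\rho_1=\rho_2\circ\alpha$ on $H$.

### 4.1. A group which is not linear

We use Corlette's superrigidity theorem [Co92] in the following form; see [FH12, Theorem 3.7]. Its use to produce non-linear amalgams follows Canary, Stover and Tsouvkas [CST19].

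> Let $\Gamma$ be a lattice in $\mathrm{Sp}(n,1)$, $n\ge2$, and let $\rho\colon\Gamma\to\mathrm{GL}_d(\mathbb R)$ be a representation. On a subgroup of finite index we have $\rho(\gamma)=\pi(\gamma)\kappa(\gamma)$, where $\pi$ is a continuous representation of $\mathrm{Sp}(n,1)$, and $\kappa$ is a representation with relatively compact image commuting with that of $\pi$.

*Proof of Proposition 2.* Let $\Gamma$ be a neat non-uniform lattice in $\mathrm{Sp}(n,1)$. A cusp group $H$ is then a lattice in a maximal unipotent subgroup $U$. There is an element $\delta$ of $\mathfrak g=\mathfrak{sp}(n,1)$ whose eigenspaces give a grading $\mathfrak g=\bigoplus_{i=-2}^2\mathfrak g_i$, such that $U$ has Lie algebra $\mathfrak u=\mathfrak g_1\oplus\mathfrak g_2$. Here $\mathfrak g_2=[\mathfrak u,\mathfrak u]$ is central in $\mathfrak u$ and has dimension $3$.

Extend linear maps $\varphi\colon\mathfrak g_1\to\mathfrak g_2$ by zero on $\mathfrak g_2$. The group $H$ meets $\exp\mathfrak g_2$ in a lattice, and it projects to a lattice in $\mathfrak u/\mathfrak g_2$. So the maps $\varphi$ with $\exp\varphi(\log H)\subseteq H$ form a lattice in $\operatorname{Hom}(\mathfrak g_1,\mathfrak g_2)$. This space has dimension $3\dim\mathfrak g_1$. We can therefore choose $\varphi$ in the lattice so that
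$$\varphi\neq\operatorname{ad}(y)|_{\mathfrak g_1}\quad\text{for all }y\in\mathfrak g_1.\tag{4.1}$$
The automorphism $\alpha$ of $U$ with differential $1+\varphi$ preserves $H$, and so induces a diffeomorphism of the cusp section $H\backslash U$. We show that $\Gamma*_\alpha\Gamma$ is not linear.

The nilpotent group $H$ is torsion free and not virtually abelian. By the Lie–Kolchin theorem it is not linear in positive characteristic. So it suffices to rule out a faithful real representation $(\rho_1,\rho_2)$ of the amalgam.

Suppose there is one, and write $\rho_i=\pi_i\kappa_i$ as above. For $h$ in a suitable subgroup $H_0$ of finite index in $H$, both
$$\rho_1(h)=\pi_1(h)\kappa_1(h)\qquad\text{and}\qquad\rho_1(h)=\pi_2(\alpha h)\kappa_2(\alpha h)$$
are Jordan decompositions. Hence $\pi_1(h)=\pi_2(\alpha h)$. We denote the differentials of the $\pi_i$ by the same letters. Since $\log H_0$ spans $\mathfrak u$,
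$$\pi_1(x)=\pi_2(x+\varphi x)\qquad(x\in\mathfrak u).$$
The representation $\pi_1$ is non-trivial. Otherwise $\rho_1(H_0)$ would be a relatively compact nilpotent group, and hence virtually abelian. As $\mathfrak g$ is simple, $\pi_1$ is injective on $\mathfrak g$.

For $x\in\mathfrak g_1$ we have
$$[\pi_2(\delta),\pi_1(x)]=\pi_2(x+2\varphi x)=\pi_1(x+\varphi x).$$
So $D=\pi_2(\delta)-\pi_1(\delta)$ satisfies $[D,\pi_1(x)]=\pi_1(\varphi x)$. By complete reducibility, there is a $\mathfrak g$-equivariant projection of $\operatorname{End}(\mathbb R^d)$ onto $\pi_1(\mathfrak g)$. Let $\pi_1(y)$ be the image of $D$. Then $[y,x]=\varphi x$ for all $x\in\mathfrak g_1$. The same equation holds for the $\mathfrak g_1$-component of $y$, which contradicts (4.1). ∎

### 4.2. A group which is not residually finite

Let
$$q_0=x_1^2+x_2^2-3x_3^2,\qquad q=x_0x_4+q_0.$$
The form $q_0$ is anisotropic over $\mathbb Q$. So $\operatorname{Spin}(q)$ has $\mathbb Q$-rank one and real rank two, and its symmetric space has dimension $6$. We use two known results.

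* **The congruence subgroup property** [Ra86, PR83]. Every arithmetic subgroup of $\operatorname{Spin}(q)(\mathbb Q)$ contains a principal congruence subgroup.
* **Strong approximation** [No87]. Let $\Lambda$ be an arithmetic subgroup of a simply connected, absolutely almost simple $\mathbb Q$-group. The closure in $\Lambda$ of a Zariski dense subgroup, for the congruence topology, has finite index.

*Proof of Proposition 3.* Let $\Gamma$ be a neat arithmetic subgroup of $\operatorname{Spin}(q)(\mathbb Q)$. The stabilizer of the isotropic vector $(1,0,0,0,0)$ is $\mathbf V\rtimes\mathbf M$, where $\mathbf M=\operatorname{Spin}(q_0)$ and $\mathbf V$ is its standard $3$-dimensional module. Put
$$H=\Gamma\cap(\mathbf V\rtimes\mathbf M)(\mathbb Q),\qquad A=H\cap\mathbf V(\mathbb Q)\cong\mathbb Z^3,\qquad\Lambda=H/A.$$
Then $\Lambda$ is a torsion free cocompact lattice in $\mathbf M(\mathbb R)=\mathrm{SL}_2(\mathbb R)$, hence a surface group of some genus $g\ge2$. The group $\Lambda_1=\Gamma\cap\mathbf M(\mathbb Q)$ embeds into $\Lambda$ with finite index.

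The Borel–Serre compactification [BS73] of the locally symmetric manifold of $\Gamma$ is a compact manifold with boundary. One of its boundary components is $H\backslash(\mathbf V(\mathbb R)\times\mathbb H^2)$.

Choose non-commuting elements $a,b\in\Lambda_1$. They generate a Zariski dense subgroup $B$ of $\mathbf M$. The group of cocycles $Z^1(\Lambda;A)$ has rank at least $6g-3\geq 9$. So there is a cocycle $c\ne0$ with $c(a)=c(b)=0$, and $c$ vanishes on $B$.

On the other hand, $c$ does not vanish on any subgroup of finite index in $\Lambda$. Otherwise it would vanish on a normal subgroup of finite index, and all its values would be fixed by this Zariski dense subgroup. They would then all be zero.

Write $\bar h$ for the image of $h\in H$ in $\Lambda$. The formula $\alpha(h)=c(\bar h)\,h$ defines an automorphism of $H$. Using a partition of unity, choose a smooth map $s\colon\mathbb H^2\to\mathbf V(\mathbb R)$ with $s(\gamma y)=\gamma s(y)+c(\gamma)$ for $\gamma\in\Lambda$. Then $(u,y)\mapsto(u+s(y),y)$ descends to a diffeomorphism of the boundary component which induces $\alpha$.

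By strong approximation, the closure of $B$ in $\Lambda_1$ has finite index. It therefore contains an element $\gamma$ with $c(\gamma)\neq0$. Let $(\rho_1,\rho_2)$ be a homomorphism from $\Gamma*_\alpha\Gamma$ to a finite group. By the congruence subgroup property, $\rho_1$ and $\rho_2$ are continuous for the congruence topology. They agree on $B$, because $\alpha$ fixes $B$ pointwise. Hence they agree at $\gamma$, and
$$\rho_2(\gamma)=\rho_1(\gamma)=\rho_2(\alpha\gamma)=\rho_2(c(\gamma))\,\rho_2(\gamma).$$
Thus the non-trivial element $c(\gamma)'$ of the amalgam dies in every finite quotient. ∎

In this example the edge group $H$ is the intersection of $\Gamma$ with an algebraic subgroup. So the requirement in Proposition 1 that the edge morphisms be algebraic cannot be omitted.
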